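\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\sx}{\mathsf x}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
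\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Long-time Interface Dynamics in a Two-phase Tumor Growth Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a tumor that grows under pressure feedback inside a layer of more mobile normal cells. Kim and Tong constructed local-in-time solutions of this free boundary problem in the plane, starting near concentric circles. We prove that nearly radial solutions exist for all time, in every dimension $n\ge2$, and we determine their asymptotics. The growth rate $G$ only has to be $C^1$ if $n\geq3$, or if $n=2$ and the layer has small area. In the plane every area is allowed if $G$ is smooth. The relative thickness of the layer converges to an angular profile. For $n\ge3$ the interfaces stay at a bounded distance from the radial solution. For $n=2$ they drift from it by an explicit multiple of $\log t$, which depends on the direction. We also prove local existence and uniqueness without a smallness assumption, for $G\in C^1$, under the Saffman--Taylor condition.
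\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the large-time behavior of a free boundary problem studied by Kim and Tong \cite{KT}. It comes from a model of Lorenzi, Lorz and Perthame \cite{LLP} for two cell populations with different mobilities.

\subsection{A free boundary problem with two species}
Let $n\ge2$. The tumor fills a domain $\Om\subset\R^n$, and the normal cells fill $\tilde\Om\setminus\Om$, where $\Om\subset\subset\tilde\Om$. Write $\gamma=\pa\Om$ and $\tilde\gamma=\pa\tilde\Om$. The mobility $\sa$ equals $\mu$ in the tumor and $\nu$ in the normal tissue. The pressure solves
\begin{equation}\label{eq:p}
-\di(\sa\na p)=\mathbf 1_\Om\, G(p)\ \text{ in }\tilde\Om,\qquad p=0\ \text{ on }\tilde\gamma .
\end{equation}
The interfaces move with the outward normal velocities
\begin{equation}\label{eq:V}
V_\gamma=-\mu\,\pa_{\mathbf n}(p|_\Om),\qquad V_{\tilde\gamma}=-\nu\,\pa_{\mathbf n}p .
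\end{equation}
Throughout the paper we assume that $0<\mu<\nu$ and that
\begin{enumerate}
\item $G\in C^1[0,\infty)$ is nonincreasing;
\item $G(0)>0$, and $G$ has a first zero $p_M$.
\end{enumerate}

\subsection{The stability problem}
Concentric spheres give a solution that expands forever, at an asymptotically constant speed. For $n=2$, Kim and Tong proved local existence for data close to concentric circles in $W^{2-1/q,q}$, $q>2$, and uniqueness when $G\in C^{1,1}$. They also reached any prescribed time, under a smallness condition that depends on that time. They singled out global existence and nonlinear stability as a harder question \cite[\S1.4]{KT}. To our knowledge it has remained open. We answer it in Theorems \ref{thm:global} and \ref{thm:asy}, apart from one case described in Remark \ref{rmk:short}.

\subsection{Related works and our approach}
The simulations in \cite{LLP} show circular fronts for $\mu<\nu$ and fingering for $\mu>\nu$, as the work of Saffman and Taylor \cite{ST} suggests. Recently Falc\'o, Crossley, Conte and Lorenzi \cite{FCCL} computed growth rates of angular modes by a formal expansion. They found that modes can grow for either ordering of the mobilities. For a single species, the radial solutions and their limiting speed are described in \cite{PQV}.

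The inner interface behaves locally like a Muskat interface with a viscosity jump. For that problem there are global solutions near a flat interface \cite{SCH}, and local solutions for large data under the Rayleigh--Taylor condition \cite{Mat,NP}, also with two interfaces \cite{BM}. These works have no pressure-dependent source. Our local theory adapts the method of Escher and Simonett \cite{ES} for the Hele-Shaw problem. It uses continuous maximal regularity \cite{DG} and Angenent's parameter argument \cite{Ang}.

The closest analogue of our global result concerns expanding fronts of bistable reaction-diffusion equations. There a perturbation of the front converges to a function of the direction \cite{Yag,Rou,RR}. We obtain the same behavior for $n\ge3$. The direction-dependent logarithm for $n=2$ is caused by the second species.

For large times we treat the tumor and the layer separately. In the tumor we use coordinates that approximately follow the level sets of $p$. Compare \cite{CE}, where streamlines serve as coordinates for water waves whose vorticity function has limited smoothness. We then estimate the evolution one frequency block at a time, with different unknowns at low and high frequencies, as is done for compressible fluids in \cite{Dan}. As usual, the highest norm is allowed to grow, and lower norms are recovered by interpolation.

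\subsection{Difficulties arising from the thin layer}
The normal tissue has constant volume, so its thickness decays like $t^{1-n}$. The displacement of the interfaces does not decay, and it eventually exceeds the thickness. This excludes the regime of \cite{KT}, where the displacement is small compared with the gap.

The layer also produces an instability. Where it is thicker, the pressure in the tumor is higher and the front is slower. The front then flattens there, so the layer is stretched less than elsewhere. The resulting growth rate is proportional to the thickness. It is integrable in time for $n\ge3$. For $n=2$ it allows growth like a power of $t$, with an exponent proportional to the area of the layer.

\section{Interface Motion near a Radially Symmetric Solution}

\subsection{Problem reformulation}
Let $S$ be the unit sphere of $\R^n$. We write
\[
\gamma=\{f(\theta)\theta:\theta\in S\},\qquad \tilde\gamma=\{F(\theta)\theta:\theta\in S\},\qquad 0<f<F .
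\]
Since $G$ is nonincreasing, \eqref{eq:p} has a unique weak solution, and $0<p\le p_M$ in $\tilde\Om$.

We use the Schauder theory for transmission problems \cite{Dong,Zhuge} in the following form. Consider a uniformly elliptic equation $-\di(\sA\na Y)=\di g_1+g_0$ with zero Dirichlet data. Let the boundary and the interface be disjoint and of class $C^{j+1,\alpha}$. Let $\sA$ and $g_1$ be $C^{j,\alpha}$ up to the boundary of each phase. Let $g_0$ be bounded if $j=0$, and piecewise $C^{j-1,\alpha}$ if $j\ge1$. Then $Y$ is piecewise $C^{j+1,\alpha}$, with the corresponding estimate.

Let $\fh^{j,\alpha}$ be the closure of $C^\infty(S)$ in $C^{j,\alpha}(S)$, and let $\fh^\alpha=\fh^{0,\alpha}$. For $f,F\in\fh^{1,\alpha}$ the problem \eqref{eq:p}--\eqref{eq:V} reads
\begin{equation}\label{eq:F}
\pa_t(f,F)=\CF(f,F):=\Big(V_\gamma\sqrt{1+|\na f|^2/f^2},\ V_{\tilde\gamma}\sqrt{1+|\na F|^2/F^2}\Big).
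\end{equation}
By the Hopf lemma, $V_{\tilde\gamma}>0$. The Saffman--Taylor condition is $V_\gamma>0$, and we set
\[
\CO=\{(f,F)\in(\fh^{1,\alpha})^2:\ 0<f<F,\ V_\gamma>0\}.
\]

Given $0<r_0<R_0$, let $(r(t),R(t))$ be the radial solution with these initial radii. Set
\[
d=R-r,\qquad c=\dot r,\qquad c_\infty=\Big(2\mu\int_0^{p_M}G\Big)^{1/2},\qquad \beta=\frac\mu\nu\in(0,1).
\]
We measure the deviation from this solution by
\[
h=f-r,\qquad H=F-R,\qquad e=H-h,\qquad m=\frac{F^n-f^n}{R^n-r^n}-1 .
\]
Unlike in \cite{KT}, $h$ and $H$ are not divided by the radii.

\subsection{Main results}
Fix $\alpha\in(0,1)$. We begin with the local theory.

\begin{thm}\label{thm:local}
The set $\CO$ is open and contains all pairs of concentric spheres centered at the origin. For every $(f_0,F_0)\in\CO$, equation \eqref{eq:F} has a unique maximal solution
\[
(f,F)\in C([0,T_*);\CO)\cap C^1([0,T_*);(\fh^\alpha)^2).
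\]
It depends on the data in a $C^1$ manner. If it stays in a compact subset of $\CO$, then $T_*=\infty$. If $G\in C^j[0,\infty)$ with $j\ge1$, then for every $\alpha'<1$,
\[
f,F\in C((0,T_*);C^{j+1,\alpha'})\cap C^1((0,T_*);C^{j,\alpha'}).
\]
\end{thm}

\begin{thm}\label{thm:global}
There is $A_*=A_*(\mu,\nu,G)>0$ with the following property. Let $0<r_0<R_0$. If $n=2$, assume that for some integer $j\ge1$,
\begin{equation}\label{eq:area}
G\in C^j[0,\infty)\qquad\text{and}\qquad A:=\pi(R_0^2-r_0^2)\le jA_* .
\end{equation}
If $n\ge3$, no further assumption is made. Then there are $M_*,\delta,C>0$ such that, whenever $f_0,F_0\in\fh^{1,\alpha}$ and
\[
M:=\|f_0-r_0\|_{C^{1,\alpha}}+\|F_0-R_0\|_{C^{1,\alpha}}\le M_*,
\]
the solution exists for all $t\ge0$ and satisfies
\begin{equation}\label{eq:main}
\Big\|\frac fr-1\Big\|_{C^{1,\alpha}}+\Big\|\frac FR-1\Big\|_{C^{1,\alpha}}\le \frac{CM}{(1+t)^{\delta}},
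\qquad
\Big\|\frac{F-f}{R-r}-1\Big\|_{\infty}\le CM .
\end{equation}
\end{thm}

\begin{thm}\label{thm:asy}
In the setting of Theorem \ref{thm:global} there are $m_\infty,h_\infty\in C(S)$, bounded by $CM$, such that uniformly on $S$, as $t\to\infty$,
\[
\frac{F-f}{R-r}=1+m_\infty+O(Mt^{-\delta})
\]
and
\[
f=\begin{cases}
r(t)+h_\infty+O(Mt^{-\delta}),& n\ge3,\\[1mm]
r(t)-\dfrac{\mu\, G(0)A}{2\pi\nu c_\infty}\,m_\infty\log t+h_\infty+O(Mt^{-\delta}),& n=2 .
\end{cases}
\]
\end{thm}

The logarithm cannot be removed by changing the radius or the center.

\begin{cor}\label{cor:drift}
Let $n=2$ and assume \eqref{eq:area}. There are smooth data, arbitrarily close to $(r_0,R_0)$, for which the Hausdorff distance from $\gamma(t)$ to every circle is at least $c'\log t$ for some $c'>0$ and all large $t$.
\end{cor}

\begin{rmk}
For $n=2$ the data space $W^{2-1/q,q}$ of \cite{KT} embeds into $\fh^{1,1-2/q}$, and the solutions constructed there belong to our class with a smaller H\"older exponent. Theorem \ref{thm:local} replaces smallness by the condition $V_\gamma>0$, as anticipated in \cite[\S2.4]{KT}, and gives uniqueness without $G\in C^{1,1}$. In the normalization of \cite{KT}, the estimate \eqref{eq:main} is asymptotic stability. We never assume that $G'(p_M)<0$.
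\end{rmk}

\begin{rmk}\label{rmk:short}
Condition \eqref{eq:area} holds for all radii if $G$ is smooth, and for $G\in C^1$ if $A\le A_*$. We do not know whether Theorem \ref{thm:global} holds when $n=2$, the area is large, and $G$ is only $C^1$. Also, our $M_*$ depends on $r_0$ and $R_0$. We do not prove that it is uniform as the initial gap closes, whereas the threshold for local existence in \cite{KT} is.
\end{rmk}

\subsection{Notation and parameters}\label{sec:not}
Let $Z_i$ be the rotation fields $x_j\pa_l-x_l\pa_j$, $j<l$. A tangent field $b$ on $S$ is identified with the functions $b_i=b\cdot Z_i$. Then on $S$ we have $b=\sum b_iZ_i$, $\na g=(Z_ig)$ and $\di b=\sum Z_ib_i$. The $Z_i$ commute with $L=\sqrt{-\Delta_S}$.

Let $\Pi_0$ be the mean over $S$. For $k=1,2,4,\dots$ let $\Pi_k=\varphi(L/k)$ be Littlewood--Paley blocks, with $\varphi$ supported in $[\frac12,2]$ and $\Pi_0+\sum_k\Pi_k=\mathrm{Id}$. For $\sigma>0$ put
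\[
\|g\|_\sigma=|\Pi_0g|+\sup_{k}k^\sigma\|\Pi_kg\|_\infty .
\]
This is equivalent to the H\"older norm when $\sigma$ is not an integer. Appendix \ref{app} lists the facts we need about these blocks.

We use one of two choices of parameters:
\begin{itemize}
\item Case I: $N=1$ and $\kappa=\frac9{20}$. This is used if $n\ge3$, or if $j\le6$ in \eqref{eq:area}.
\item Case II: $N=j-1$ and $\kappa=\frac14$. This is used if $n=2$ and $j\ge7$. Here $G\in C^{N+1}$.
\end{itemize}
Let $\delta>0$ be small, depending only on $N$, and set
\[
s=N+\tfrac32,\qquad K=r^\kappa,\qquad a=\kappa s+\delta-1,\qquad\text{so that}\quad r^{1+a}=r^\delta K^s .
\]
Then $a\ge\frac18$, and $a\ge j/48$ when $n=2$. With the block $k$ we associate
\[
\xi=\frac kr,\qquad \lambda=\frac{\xi^2}{1+\xi},\qquad x=d\,\xi,\qquad \CH_k=k^{-s}r^{1+a}.
\]
The quantities to be controlled are
\begin{align*}
E(t)&=r^{-\delta}\|(h,H)\|_\infty+r^{-1-a}\|(h,H)\|_s+\|m\|_\infty+r^{-a}\|m\|_{s-2},\\
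\tilde E(t)&=E(t)+r^{1-\delta}\|\pa_th\|_\infty+r^{-a}\|\pa_th\|_{s-1}.
\end{align*}

The constants $C_0,c_0>0$ may change from line to line, but they depend only on $n,\mu,\nu,G$. In particular they do not depend on $N$. Constants written $C$, or implied by $\lesssim$ and $O(\cdot)$, may also depend on $N,\delta,r_0,R_0$. In Sections \ref{sec:bulk} and \ref{sec:layer}, $r$ is assumed large in terms of all of these.

\subsection{Scheme of the proof}
The following discussion is formal. For wavelengths much longer than the thickness, that is $x\ll1$, the useful unknowns are $m$ and $w=h+\beta dm$. To leading order they satisfy
\begin{equation}\label{eq:model}
\pa_tw=-c\,\ell(L)w-\beta G(0)\,dm,\qquad \pa_tm=\frac c{r^2}\Delta_S\big(w+(1-\beta)dm\big),
\end{equation}
where $\ell$ has size $\lambda$ on the block $k$. The condition $\mu<\nu$ makes the diffusion of $m$ forward.

In the range $r^{1/2}\ll k\ll r$, $w$ relaxes to $-\beta G(0)dm/(c\ell)$. Then $m$ grows at a rate of order $d$. For $n=2$ this allows growth like $r^{C_0A}$, and this exponent does not depend on the number of derivatives. So we let the top norm of $m$ grow like $r^a$, with $a$ large compared with $A$. If $s$ is large enough, interpolation still places most of the solution at frequencies below $K\ll r^{1/2}$. The quadratic terms then have size about $(K/r)^2$, which is integrable in time.

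\subsection{Organization of the paper}
Section \ref{sec:bulk} expresses the speed of $\gamma$ through its position and the pressure on it. Section \ref{sec:layer} treats the layer, uniformly in its thickness. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and the global results in Section \ref{sec:global}.

\section{Pressure in a Large, Almost Spherical Tumor}\label{sec:bulk}

\subsection{The radial solution}
Let $p_*(z)$, $0\le z\le r$, be the radial pressure in the tumor. Put $v=-\mu p_*'$ and $y=r-z$. Then $v(r)=c$ and
\begin{equation}\label{eq:v}
v'+\frac{n-1}{z}v=G(p_*).
\end{equation}

\begin{lem}\label{lem:rad}
The radial solution is global, and $r\to\infty$. We have
\begin{equation}\label{eq:vb}
0\le v\le\frac{C_0}{1+y},\qquad 0\le v'\le G(p_*)\le\frac{C_0}{(1+y)^2},\qquad v'\le C_0v\ \text{ for }z\ge1 .
\end{equation}
Moreover $c=c_\infty+O(1/r)$, $v'(r)=G(0)+O(1/r)$, $d\lesssim r^{1-n}$ and $0<-\dot d\lesssim d/r$. Finally, the pressure of any configuration satisfies
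\begin{equation}\label{eq:KO}
G(p)\le C_0\big(1+\dist(\cdot,\gamma)\big)^{-2}\quad\text{in }\Om .
\end{equation}
\end{lem}

\begin{proof}
The function $g=G(p_*)$ is nonnegative and nondecreasing in $z$, and $v=z^{1-n}\int_0^z\rho^{n-1}g\,d\rho$. Hence $zg(0)/n\le v\le zg/n$, and $g/n\le v'\le g$ by \eqref{eq:v}. Since $\int_z^rv\le\mu p_M$, we get $yv\le\mu p_M$ and $y^2g\le2n\mu p_M$. Next, $gg'\le C_0vv'$, so $g^2\le g(0)^2+C_0v^2\le C_0v^2$ for $z\ge1$. This proves \eqref{eq:vb}. The bound on $g$ also applies to the radial solution with zero boundary values in a ball contained in $\Om$. Comparison with that solution gives \eqref{eq:KO}.

Multiplying \eqref{eq:v} by $v$ and integrating, we find
\[
c^2=2\mu\int_{p_*(r)}^{p_*(0)}G-2(n-1)\int_0^r\frac{v^2}z\,dz .
\]
So $c\le c_\infty$. Also $c>0$, since otherwise $p_*\equiv0$ and $G(0)=0$. The speed $c$ is continuous in $(r,R)$, and $R^n-r^n$ is constant. Hence the solution is global and $r\to\infty$, and the claims on $d$ follow. Finally $p_*(r)\le cd/\nu$, $G(p_*(0))\le C_0r^{-2}$, and the last integral is $O(1/r)$. This gives the expansions of $c$ and $v'(r)$.
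\end{proof}

From now on we continue $p_*$ beyond $z=r$ as a solution of \eqref{eq:v}, up to its first zero $r_+$. Since $v$ keeps increasing, $r_+\le r+d$. On $[r-1,r_+]$ the function $p_*$ is bounded in $C^{N+2}$, and $v\ge c_0$.

\subsection{The linearized problem}
To first order, a displacement $q$ of the level sets of $p_*$ satisfies $\di(v^2\na q)=0$, up to a curvature term. This leads to the problem
\begin{equation}\label{eq:Q}
(z^{n-1}v^2Q')'=\zeta^2z^{n-3}v^2Q\ \text{ on }[r/4,r],\qquad Q'(r/4)=0,\quad Q(r)=1 .
\end{equation}
We set $\ell(\zeta)=Q'(r,\zeta)$. For $\zeta=0$ we have $Q=1$ and $\ell=0$.

\begin{lem}\label{lem:Q}
For $|\arg\zeta|<\pi/8$, problem \eqref{eq:Q} has a unique solution, which is holomorphic in $\zeta$. With $\xi=|\zeta|/r$ and $\lambda=\xi^2/(1+\xi)$,
\begin{gather}
|Q|\le1,\qquad |Q'|\le C_0\xi,\qquad |Q''|\le C_0\xi(1+\xi),\label{eq:Q1}\\
c_0\lambda\le\re\ell\le|\ell|\le C_0\lambda,\qquad |\ell-\zeta/r|\le C_0,\label{eq:Q2}\\
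v|Q'|\le C_0r^{-2}|\zeta|\exp(-c_0|\zeta|)\quad\text{for }z\le r/2 .\label{eq:Q3}
\end{gather}
\end{lem}

\begin{proof}
A nonzero solution with $Q'(r/4)=0$ satisfies
\begin{equation}\label{eq:Qid}
z^{n-1}v^2Q'\bar Q=\int_{r/4}^z\rho^{n-1}v^2\big(|Q'|^2+\zeta^2\rho^{-2}|Q|^2\big)\,d\rho .
\end{equation}
For $z>r/4$ the right side is nonzero, with argument in $(-\frac\pi4,\frac\pi4)$. So $Q$ has no zero and can be normalized. The quotient $\psi=Q'/Q$ satisfies $|\psi|\le\sqrt2\re\psi$, so $|Q|$ increases. It also solves
\begin{equation}\label{eq:ric}
\psi'=\frac{\zeta^2}{z^2}-\psi^2-\Big(\frac{n-1}z+\frac{2v'}v\Big)\psi,\qquad\psi(r/4)=0 .
\end{equation}
Thus $|\psi|'\le16\xi^2-|\psi|^2/\sqrt2$, which gives $|\psi|\le5\xi$ and \eqref{eq:Q1}. Integrating \eqref{eq:Q} and using $\int_0^r v^2\le C_0$ gives $|\ell|\le C_0\xi^2$.

Let $z\in[r-1,r]$. On $[z-1,z]$ we have $v\ge c_0$ and $|Q(\rho)|\ge\exp(-5\xi(z-\rho))|Q(z)|$. So \eqref{eq:Qid} gives $\re\psi(z)\ge c_0\lambda$. If $\xi\ge1$, the function $\psi_1=\psi-\zeta/z$ satisfies $\psi_1'=-(\psi+\zeta/z)\psi_1+O(\xi)$ on $[r-1,r]$, with $\re(\psi+\zeta/z)\ge c_0\xi$. Hence $|\psi_1(r)|\le C_0\xi\exp(-c_0\xi)+C_0$. This proves \eqref{eq:Q2}.

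Integrating \eqref{eq:ric} over $I=[r/2,3r/4]$ gives
\[
|\zeta|^2/r\le C_0\xi\Big(1+\int_I(\re\psi+v'/v)\,dz\Big).
\]
The integrand is the logarithmic derivative of the increasing function $v|Q|$. Since $v(3r/4)\le C_0/r$, we get $v|Q|\le C_0r^{-1}\exp(-c_0|\zeta|)$ for $z\le r/2$, and \eqref{eq:Q3} follows.
\end{proof}

We also need an elliptic estimate in $B=B_r$ that requires no lower bound on the zero-order coefficient. For $X=z\theta\in B$ we keep the notation $y=r-z$.

\begin{lem}\label{lem:w}
Let $\sA$ be symmetric, with $\|\sA-I\|_\infty$ small in terms of $n$ and $\delta$. Let $\CV\ge0$ be bounded, and let $Y\in H^1_0(B)$ solve
\[
-\mu\di(\sA\na Y)+\CV Y=\di g_1+g_0+\sqrt\CV g_2 .
\]
Let $\omega=|X-X_0|^{\delta-n/2}$ with $|X_0|=r+1$, or let $\omega=1$. Then
\[
[Y]_\omega:=\big\|\omega\big(|\na Y|+\sqrt\CV|Y|+|Y|/y\big)\big\|_{L^2}\lesssim\big\|\omega(|g_1|+y|g_0|+|g_2|)\big\|_{L^2}.
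\]
\end{lem}

\begin{proof}
Test the equation with $\omega^2Y$ and put $u=\omega Y$. The principal part becomes
\[
\mu\int\sA\na u\cdot\na u-\mu\int Y^2\sA\na\omega\cdot\na\omega .
\]
The ball lies in a half-space with $X_0$ on its boundary. Hardy's inequality there reads $\frac{n^2}4\int u^2|X-X_0|^{-2}\le\int|\na u|^2$. Since $\frac n2-\delta<\frac n2$, the principal part is bounded below by a multiple of $\int|\na u|^2$. We conclude with the Cauchy--Schwarz inequality and Hardy's inequality $\frac14\int u^2y^{-2}\le\int|\na u|^2$ for convex domains.
\end{proof}

Below, $\omega$ always denotes the first weight, and $[Y]_1$ refers to the second. Note that $\|\omega\|_{L^2(B)}\lesssim r^\delta$. If $\sA$ is bounded in $C^{1/2}$ and $\CV\lesssim1$, the local Schauder estimate \cite[Ch.~8]{GT} gives, for each unit ball $B'$ centered in $\bar B$,
\begin{equation}\label{eq:sch}
\|Y\|_{C^{1,1/2}(B'\cap B)}\lesssim\|Y\|_{L^2(2B'\cap B)}+\|g_1\|_{C^{1/2}(2B'\cap B)}+\|(g_0,g_2)\|_{L^\infty(2B'\cap B)} .
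\end{equation}

\subsection{The speed of the inner interface}
We describe the pressure on $\gamma$ by the function $\eta$ defined through
\begin{equation}\label{eq:eta}
p(f(\theta)\theta)=p_*(r-\eta(\theta)).
\end{equation}

\begin{prop}\label{prop:bulk}
Let $\CE\le1$, and suppose that at some time
\begin{equation}\label{eq:bh}
\|h\|_\infty\lesssim\CE r^\delta,\quad\|\eta\|_\infty\lesssim\CE/r,\quad\|(h,\eta)\|_s\lesssim\CE r^{1+a},\quad\|\eta\|_{s-1}\lesssim\CE r^a .
\end{equation}
Then
\begin{equation}\label{eq:ht}
\pa_th=-c\,\ell(L)(h+\eta)-v'(r)\eta+\CN,
\end{equation}
where
\[
\|\CN\|_\infty\lesssim\CE r^{-1-\delta},\qquad\|\Pi_k\CN\|_\infty\lesssim\CE r^{-\delta}(\lambda+r^{-1})\CH_k .
\]
\end{prop}

\begin{proof}
In this proof $g\preceq g'$ means $g\lesssim r^{C_N\delta}g'$, where $C_N$ depends only on $N$. Put $\fe=\CE K^2/r^2$. We write $D^j$ for any product of $j$ operators $K^{-1}Z_i$, and always $j\le N$. On tensors these act as Lie derivatives, so they commute with the Euclidean $\na$ and $\di$. We write $\Sigma$ for a collar $\{y<y_0\}$ of arbitrary fixed width.

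\step{Step 1 (An approximate solution).}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac12,\infty)$. In $B$ define
\[
q=\chi(z/r)\,Q(z,L)(h+\eta),\qquad\tilde\eta=\chi(1-y)\,Q(z,L)\eta .
\]
By \eqref{eq:bh},
\begin{equation}\label{eq:blocks}
\|\Pi_k(h,\eta)\|_\infty\preceq\CE\min\{1,(K/k)^s\},\qquad\|\Pi_k\eta\|_\infty\preceq\CE\frac Kr\min\{1,(K/k)^{s-1}\}.
\end{equation}
We apply \eqref{eq:Q1} and \eqref{eq:mult} to each block and sum. This gives
\begin{equation}\label{eq:qb}
\|D^jq\|_\infty\preceq\CE,\qquad\|\na D^jq\|_{C^{1/2}}+\|D^j\tilde\eta\|_{C^{1,1/2}}+\|\na^2(q,\tilde\eta)\|_\infty\preceq\CE K/r .
\end{equation}
For the H\"older norms, note that a block with $\xi\ge1$ contributes $\preceq\CE(K/r)\xi^{-1/2}$ to $\na D^jq$, and $\xi$ times this to its gradient.

The map $\Phi(z\theta)=(z+q-\tilde\eta)\theta$ is a diffeomorphism from $B$ onto $\Om$. Let $J=\det\na\Phi$ and $\sA=J(\na\Phi)^{-1}(\na\Phi)^{-T}$. By \eqref{eq:qb}, the $D^j$-derivatives of $\sA-I$, $J-1$ and $\na|\Phi|-\theta$ are $\preceq\CE K/r$ in $C^{1/2}$. The function $P=p\circ\Phi$ solves $-\mu\di(\sA\na P)=JG(P)$. We compare it with
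\[
P_0=p_*(\varrho),\qquad\varrho=z-\tilde\eta=|\Phi|-q .
\]
The maximum principle gives $Q(z,L)\eta\ge\min\eta$. So $\varrho<r_+$, and $P_0$ is well defined. By \eqref{eq:eta}, $P_0=P$ on $\pa B$.

We have $\di(\sA\na|\Phi|)=(n-1)J/|\Phi|$ and $\sA\na|\Phi|\cdot\na|\Phi|=J$. Together with \eqref{eq:v}, these identities give
\[
\CR:=-\mu\di(\sA\na P_0)-JG(P_0)=-\di(v(\varrho)\sA\na q)-v'(\varrho)\sA\na|\Phi|\cdot\na q-\frac{(n-1)Jv(\varrho)q}{\varrho|\Phi|}.
\]
Thus $\CR=\di\CR_1+\CR_0$, where, with $v=v(z)$,
\begin{align*}
\CR_1&=-(v(\varrho)\sA-vI)\na q,\\
\CR_0&=-\big(v'(\varrho)\sA\na|\Phi|-v'\theta\big)\cdot\na q-\frac{(n-1)Jv(\varrho)q}{\varrho|\Phi|}-v^{-1}\di(v^2\na q).
\end{align*}
By \eqref{eq:Q}, the last term comes only from derivatives of $\chi(z/r)$. By \eqref{eq:vb} and \eqref{eq:Q3}, its $D^j$-derivatives are $\preceq\CE r^{-3}$. Since $\varrho=z$ for $y\ge1$, and $v'\in C^N$ near $z=r$, we obtain
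\begin{equation}\label{eq:Rb}
\|D^j\CR_1\|_{C^{1/2}}\preceq\fe,\qquad|D^j\CR_1|+(1+y)|D^j\CR_0|\preceq\frac{\fe}{1+y}+\frac{\CE}{r^2}.
\end{equation}

Let $Y=P-P_0$, $Y_j=D^jY$ and $\Gamma=G(P)-G(P_0)$. By Schauder theory, $Y_j\in C^{1,1/2}(\bar B)$, and $Y_j=0$ on $\pa B$. We claim that
\begin{equation}\label{eq:Yj}
\|Y_j\|_{C^{1,1/2}(\Sigma)}\preceq\fe\qquad(0\le j\le N).
\end{equation}

\step{Step 2 (The case $j=0$).}
We have $-\mu\di(\sA\na Y)+\CV_0Y=-\CR$, where $\CV_0=-J\Gamma/Y$ is bounded and nonnegative. Lemma \ref{lem:w} and \eqref{eq:Rb} give $[Y]_\omega\preceq\fe$ for every $X_0$. Then \eqref{eq:sch} gives \eqref{eq:Yj} for $j=0$.

For the derivatives we use the potential $\CV=-JG'(P)\ge0$ and the equation
\begin{equation}\label{eq:Yeq}
-\mu\di(\sA\na Y_j)+\CV Y_j=-D^j\CR+\mu\di\big([D^j,\sA]\na Y\big)+\CT_j,
\end{equation}
where $\CT_j=D^j(J\Gamma)-JG'(P)Y_j$. The commutator involves only $\na Y_i$ with $i<j$, with coefficients bounded in $C^{1/2}$. It remains to treat $\CT_j$.

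\step{Step 3 (Case I).}
Here $\CT_1=\Gamma\,DJ+J\big(G'(P)-G'(P_0)\big)DP_0$. By \eqref{eq:vb} and \eqref{eq:KO}, $|\Gamma|\lesssim\min\{\sqrt{\CV_0}|Y|,y^{-2}\}$. We use the first bound for $y\le r/K$ and the second for $y\geq r/K$. This gives
\[
y|\Gamma\,DJ|\preceq\sqrt{\CV_0}|Y|+\fe .
\]

The second term of $\CT_1$ is supported in $\{y\le1\}$. There $DP_0=\Theta\,\pa_zP_0$ with $\Theta=-D\tilde\eta/(1-\pa_z\tilde\eta)$. Since $(G'(P)-G'(P_0))\pa_zP_0=\pa_z\Gamma-G'(P)\pa_zY$, the term equals
\[
\di(J\Theta\Gamma\theta)-\Gamma\di(J\Theta\theta)-J\Theta G'(P)\pa_zY .
\]
By \eqref{eq:qb}, $\|J\Theta\|_{C^1}\preceq\CE K/r$. In $\Sigma$, Step 2 gives $|\Gamma|\preceq\fe$ and $|\na\Gamma|\lesssim1$, so $\|\Gamma\|_{C^{1/2}}\preceq\fe^{1/2}\le K/r$. Hence $\|J\Theta\Gamma\|_{C^{1/2}}\preceq\fe$, and the other two terms are $\preceq\fe$ pointwise. Lemma \ref{lem:w} gives $[Y_1]_\omega\preceq\fe$, and \eqref{eq:sch} gives \eqref{eq:Yj}.

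\step{Step 4 (Case II).}
Here $n=2$ and $K^2=r^{1/2}$. So the right side of the second bound in \eqref{eq:Rb} has $L^2(B)$-norm $\lesssim\CE/r$. By the Sobolev inequality, $\|u\|_{L^2(2B'\cap B)}\lesssim\|u\|_{L^{2/\delta}(B)}\lesssim r^\delta\|\na u\|_{L^2(B)}$ for $u\in H_0^1(B)$. Repeating Step 2 with the weight $1$ therefore gives $[Y]_1+\|Y\|_{C^{1,1/2}(B)}\preceq\CE/r$.

We now show by induction on $j\ge0$ that, with the potential $\CV$,
\begin{equation}\label{eq:ind}
[Y_j]_1+\|Y_j\|_{C^{1,1/2}(B)}\preceq\CE/r,\qquad[Y_j]_\omega+\|Y_j\|_{C^{1,1/2}(\Sigma)}\preceq\fe .
\end{equation}
For $y\ge1$ we have $DP_0=0$, and $P$ lies in a fixed compact subset of $(0,\infty)$. Since $-G'$ is nonnegative and $C^2$, Glaeser's inequality gives $|G''(P)|\lesssim\sqrt\CV$ there. We expand $\CT_j$ by the chain rule, using $\Gamma=G'(P)Y-\frac12G''(P)Y^2+O(|Y|^3)$. For $y\le1$ we only use that $G\in C^{N+1}$. For $j\ge1$ the result is
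\[
|\CT_j|\lesssim\sum_{i<j}\Big(\mathbf 1_{\{y\le1\}}|Y_i|+\CV|Y_i|+\sqrt\CV\,|Y_i|^2+|Y_i|^3\Big).
\]
For $j=0$ the same holds with $i=0$ and without the second term.

Apply Lemma \ref{lem:w} to \eqref{eq:Yeq}, placing the first and last terms in $g_0$ and the two middle terms in $\sqrt\CV g_2$. The linear terms are controlled by the brackets of the $Y_i$. For the others, $|Y_i|^2+y|Y_i|^3\preceq\CE r^{-2}$. This function has norm $\preceq\CE/r$ with the weight $1$, and $\preceq\fe$ with the weight $\omega$. So both brackets in \eqref{eq:ind} are bounded as stated, and \eqref{eq:sch} gives the H\"older bounds.

\step{Step 5 (The flux).}
On $\pa B$ we have $(f/r)^{n-1}\pa_tf=-\mu\sA\na P\cdot\theta$ and $\sA\na|\Phi|\cdot\theta=(f/r)^{n-1}$. Therefore
\[
\pa_tf=v(r-\eta)-(r/f)^{n-1}\big(v(r-\eta)\sA\na q+\mu\sA\na Y\big)\cdot\theta .
\]
Also $\pa_zq=\ell(L)(h+\eta)$ on $\pa B$. By \eqref{eq:qb} and \eqref{eq:Yj}, we get \eqref{eq:ht} with $\|D^j\CN\|_{C^{1/2}(\pa B)}\preceq\fe$. The bound on $\|\CN\|_\infty$ follows, because $\kappa<\frac12$ and $\delta$ is small. Taking $j=N$, we get $\|\Pi_k\CN\|_\infty\preceq\fe(K/k)^N(1+\xi)^{-1/2}$. Hence
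\[
\frac{\|\Pi_k\CN\|_\infty}{\CE(\lambda+r^{-1})\CH_k}\preceq\frac{K^{1/2}k^{3/2}}{(r^2\lambda+r)(1+\xi)^{1/2}}\lesssim K^{1/2}r^{-1/4}.
\]
This is a negative power of $r$, which proves the second bound.
\end{proof}

\section{Estimates in the Layer of Normal Cells}\label{sec:layer}
In this section we assume that $\tilde E(t)\le\CE$ at a given time, and that $\epsilon\ge\CE+r^{-\delta}$ is small. We write $\sx=dL/r$ and $\CB_\sigma=\CE r^{\delta-1}K^{1+\sigma}$. By interpolation, for $0<\sigma\le s-1$,
\begin{equation}\label{eq:int}
r^{-1}\|(h,H)\|_{\sigma+1}+\|\pa_th\|_\sigma\lesssim\CB_\sigma,\qquad r^{-1}\|(h,H)\|_\sigma\lesssim\CB_\sigma/K\le\epsilon\CB_\sigma .
\end{equation}
Note that $\CB_{1/2}\le\CE r^{-1/4}$, $\CB_{s-1}=\CE r^a$ and $k^{1-s}\CB_{s-1}=\CE\xi\CH_k$.

\begin{prop}\label{prop:layer}
Under these assumptions the following hold.
\begin{enumerate}
\item[(i)] $\|e-dm\|_\infty\lesssim\CE dr^{\delta-1}$, and
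\[
d\|\Pi_km\|_\infty+\epsilon^{-1}\|\Pi_k(e-dm)\|_\infty\lesssim\CE\min\{1,\xi^2\}\CH_k .
\]
\item[(ii)] There is a tangent field $b$ with $\pa_tm+\di((1+m)b)=0$, such that
\[
\|b\|_\sigma\lesssim\CB_\sigma/r\quad(0<\sigma\le s-1),\qquad\|\Pi_k(b+cr^{-2}\na H)\|_\infty\lesssim\CE(x+\epsilon)r^{-1}\xi\CH_k .
\]
In particular $\|b\|_{C^1}\lesssim\CE r^{-1-\delta}$.
\item[(iii)] The function $\eta$ is well defined and \eqref{eq:bh} holds. Moreover
\[
\|\eta-\beta dm\|_\infty\lesssim\CE r^{-5/4},\qquad\|\Pi_k(\eta-\beta dm)\|_\infty\lesssim\CE\big(x+\epsilon\min\{1,\xi^2\}\big)\CH_k .
\]
\item[(iv)] Up to errors whose $k$-th blocks are $O(\epsilon\CE\xi\CH_k)$,
\[
\pa_tH=\sech\sx\,\pa_th-\frac{cL}r\tanh\sx\,H,\qquad\frac{cL}r\eta=\beta\Big(\frac{cL}r(\sech\sx\,H-h)+\tanh\sx\,\pa_th\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1 (Thickness and volume).}
Factoring $F^n-f^n$ gives $dm-e=(d+e)\varpi$. Here $\varpi$ is a polynomial in $(h/r,H/r)$ with bounded coefficients and no constant term. This gives the sup bound in (i), and $\|e\|_\infty\lesssim\CE d$. We also have $\|\varpi\|_s\lesssim\CE r^a$ and $\|\varpi\|_{s-2}\lesssim\CE r^aK^{-2}$. The product estimate then yields
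\[
\|e-dm\|_s\lesssim\epsilon\CE r^{1+a},\qquad\|e-dm\|_{s-2}\lesssim\epsilon\CE dr^a .
\]
Since $dk^{2-s}r^a=rd\,\xi^2\CH_k$ and $rd\lesssim1$, (i) follows.

\step{Step 2 (A first-order system).}
Parametrize the layer by $\rho=f+\tau(d+e)$, $0\le\tau\le1$, and put $\hat\rho=\rho/r$. Regard $p$, and the radial and tangential parts $u_\rho,u_\theta$ of the velocity $-\nu\na p$, as functions of $(\tau,\theta)$. From here on, $\na$ and $\di$ act in $\theta$ at fixed $\tau$. Define $\Psi=-\nu p-c\rho$ and
\begin{equation}\label{eq:UW}
U=\frac{\na\Psi}r=\hat\rho u_\theta+(u_\rho-c)\na\hat\rho,\qquad W=\hat\rho^{n-1}u_\rho-\hat\rho^{n-2}u_\theta\cdot\na\hat\rho-c .
\end{equation}
Darcy's law and incompressibility give
\begin{equation}\label{eq:sys}
\pa_\tau\Psi=(d+e)(u_\rho-c),\qquad\pa_\tau W=-r^{-1}\di\big((d+e)\hat\rho^{n-2}u_\theta\big).
\end{equation}
The boundary conditions are
\[
\Psi(1)=-cF,\qquad W(0)=(f/r)^{n-1}\pa_tf-c,\qquad W(1)=(F/r)^{n-1}\pa_tF-c .
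\]
For the radial solution, $U=W=0$ and $u_\rho=u_*:=c(1+\tau d/r)^{1-n}=c+O(d/r)$.

Let $\CX_\sigma=\sup_\tau\|(U,W)\|_\sigma$ for $0<\sigma\le s-1$. It is finite by Schauder theory. Put
\[
\CR_\sigma=\epsilon(\CX_\sigma+\CB_\sigma)+\CX_{1/2}\CB_\sigma .
\]
By \eqref{eq:UW}, the vector $(U,W-c(\hat\rho^{n-1}-1))$ is obtained from $(u_\theta,u_\rho-c)$ by a matrix that is polynomial in $(\hat\rho,\na\hat\rho)$ and equals the identity at $(1,0)$. We invert it and subtract the same relation for the radial solution. The product and composition estimates, with \eqref{eq:int}, give
\begin{equation}\label{eq:inv}
\|(u_\theta,u_\rho-u_*)-(U,W)\|_\sigma+\|\hat\rho^{n-2}u_\theta-U\|_\sigma\lesssim\CR_\sigma .
\end{equation}

Let $V=L\Psi/r$, so that $U=\na L^{-1}V$. Then \eqref{eq:sys} becomes
\[
\pa_\tau V=\sx(W+g_1),\qquad\pa_\tau W=\sx(V-L^{-1}\di g_2),
\]
where
\[
g_1=(u_\rho-u_*-W)+\frac ed(u_\rho-c),\qquad g_2=(\hat\rho^{n-2}u_\theta-U)+\frac ed\hat\rho^{n-2}u_\theta .
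\]
The factor $e/d$ may be large in $\|\cdot\|_\sigma$. However, $\|e/d\|_\infty\lesssim\epsilon$, and $x\|\Pi_k(e/d)\|_\infty=\xi\|\Pi_ke\|_\infty\lesssim k^{-\sigma}\CB_\sigma$. So \eqref{eq:inv} and Lemma \ref{lem:prod} give
\begin{equation}\label{eq:gb}
\min\{1,x\}\,\|\Pi_k(g_1,g_2)\|_\infty\lesssim k^{-\sigma}\CR_\sigma .
\end{equation}

\step{Step 3 (Solving the system).}
The system is diagonal in $V\pm W$. With the data $V(1)=-cLH/r$ and $W(0)$, its solution is
\begin{equation}\label{eq:sol}
\begin{aligned}
V(\tau)&=\frac{\cosh\tau\sx}{\cosh\sx}V(1)-\frac{\sinh(1-\tau)\sx}{\cosh\sx}W(0)+V^\flat(\tau),\\
W(\tau)&=\frac{\sinh\tau\sx}{\cosh\sx}V(1)+\frac{\cosh(1-\tau)\sx}{\cosh\sx}W(0)+W^\flat(\tau).
\end{aligned}
\end{equation}
Here $V^\flat,W^\flat$ are integrals of $g_1$ and $L^{-1}\di g_2$ against a Green kernel. For $|\arg\sx|<\pi/8$ this kernel is holomorphic in $\sx$ and bounded by $C|\sx|\exp(-|\tau-\tau'|\re\sx)$. Integration in $\tau'$ produces the factor $\min\{1,x\}$. By \eqref{eq:mult} and \eqref{eq:gb},
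\[
\|\Pi_k(V^\flat,W^\flat)\|_\infty\lesssim k^{-\sigma}\CR_\sigma .
\]

Also $\|W(0)-\pa_th\|_\sigma\lesssim\epsilon\CB_\sigma$, $\Pi_0U=0$, and $\Pi_0W$ does not depend on $\tau$. Hence $\CX_\sigma\lesssim\CB_\sigma+\CR_\sigma$. For $\sigma=\frac12$ the terms containing $\CX_{1/2}$ can be absorbed, so $\CX_{1/2}\lesssim\CB_{1/2}\le\epsilon$. Then for every $\sigma$,
\begin{equation}\label{eq:Xb}
\CX_\sigma+\sup_\tau\|(u_\theta,u_\rho-u_*)\|_\sigma\lesssim\CB_\sigma,\qquad\CR_\sigma\lesssim\epsilon\CB_\sigma .
\end{equation}
It follows that $\|W(1)-\pa_tH\|_\sigma\lesssim\epsilon\CB_\sigma$. The first identity in (iv) is now \eqref{eq:sol} at $\tau=1$, with $\sigma=s-1$.

Integrating the second equation of \eqref{eq:sys} in $\tau$ gives the equation for $m$, with
\[
rb=\int_0^1\hat\rho^{n-2}u_\theta\,d\tau\Big/\int_0^1\hat\rho^{n-1}d\tau .
\]
Thus $\|rb-\int_0^1U\,d\tau\|_\sigma\lesssim\epsilon\CB_\sigma$. By \eqref{eq:sol}, $\|\Pi_k(U(\tau)-U(1))\|_\infty\lesssim\CE(x+\epsilon)\xi\CH_k$. Since $U(1)=-c\na H/r$, this proves (ii). For the $C^1$ bound take $\sigma=1+\delta$.

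\step{Step 4 (The pressure on $\gamma$).}
Let $\eta_0=\frac\mu c(p|_{\tau=0}-p_*(r))$. Integrating the first equation of \eqref{eq:sys}, we find
\[
\eta_0=\beta e+\frac\beta c\int_0^1\big((d+e)(u_\rho-u_*)+e(u_*-c)\big)\,d\tau .
\]
By (i), \eqref{eq:Xb} and Lemma \ref{lem:prod}, the two displayed bounds in (iii) hold for $\eta_0$. Next, $cL\eta_0/r=-\beta(V(0)+cLh/r)$. So \eqref{eq:sol} gives the second identity in (iv) for $\eta_0$, and also $\|\Pi_k\eta_0\|_\infty\lesssim\CE\CH_k$. Together with (i), these bounds give $\|\eta_0\|_\infty\lesssim\CE d$ and $\|\Pi_k\eta_0\|_\infty\lesssim\CE\min\{1,\xi\}\CH_k$. Thus $\eta_0$ satisfies \eqref{eq:bh}.

Finally, inverting $p_*$ near $r$ shows that $\eta$ is well defined, and that $\eta-\eta_0$ is a $C^{N+2}$ function of $\eta_0$ that vanishes to second order at $0$. So $\|\eta-\eta_0\|\lesssim\CE d\,\|\eta_0\|$ in each of the norms $\|\cdot\|_\infty$, $\|\cdot\|_{s-1}$ and $\|\cdot\|_s$. This transfers all the bounds from $\eta_0$ to $\eta$.
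\end{proof}

\section{Local Existence and Uniqueness}\label{sec:local}

\subsection{Preliminaries}
For $F>f>\varepsilon_0>0$, define a map $\Phi(z\theta)=\rho\theta$ on the ball $B_2$ by
\[
\rho=\varepsilon_0z+\chi(z)(f-\varepsilon_0)\quad(z\le1),\qquad\rho=f+(z-1)(F-f)\quad(1\le z\le2).
\]
Let $\sA$, $J$ and $P$ be associated with $\Phi$ as in Section \ref{sec:bulk}. Then
\begin{equation}\label{eq:ref}
-\di(\sa\sA\na P)=\mathbf 1_{B_1}JG(P),\qquad\CF(f,F)=-(z/\rho)^{n-1}\sa\sA\na P\cdot\theta\,\big|_{z=1,2}.
\end{equation}
Constants in this section may depend on the configuration.

\begin{lem}\label{lem:gen}
If $G\in C^j$ with $j\ge1$, then $\CF$ is a $C^j$ map from $\{0<f<F\}\subset(\fh^{1,\alpha})^2$ to $(\fh^\alpha)^2$, and it commutes with the action of $O(n)$. Let $(f,F)\in\CO$, let $Z$ be a linear combination of the $Z_i$, and let $0<\sigma\le\alpha$. Then $\CF'(f,F)+Z$, with domain $(\fh^{1,\sigma})^2$, generates an analytic semigroup on $(\fh^\sigma)^2$.
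\end{lem}

\begin{proof}
\step{Step 1 (Differentiability).}
The coefficients $\sA,J$ depend smoothly on $(f,F)$ in the piecewise $C^\alpha$ norm. The map $P\mapsto G(P)$ is $C^j$ on the positive functions in $C(\bar B_1)$. Since $G'\le0$, Schauder theory and the implicit function theorem show that $P$ is a $C^j$ function of $(f,F)$ in the piecewise $C^{1,\alpha}$ norm. So $\CF$ is $C^j$ with values in $(C^\alpha)^2$. Smooth interfaces give values in $(\fh^\alpha)^2$, and by density so do all others. Equivariance is clear.

The variations $\dot\rho,\dot P$ in a direction $\mathbf g=(g_1,g_2)$ satisfy
\begin{equation}\label{eq:lin}
-\di(\sa\sA\na\dot P+\sa\dot\sA\na P)=\mathbf 1_{B_1}\big(JG'(P)\dot P+\dot JG(P)\big).
\end{equation}
Here $\dot\sA,\dot J$ are linear in $(\dot\rho,\na\dot\rho)$, with piecewise $C^\alpha$ coefficients. For each $\sigma\le\alpha$, the piecewise $C^{1,\sigma}$ norm of $\dot P$ is at most $C\|\mathbf g\|_{C^{1,\sigma}}$. By \eqref{eq:ref}, $\CF'\mathbf g$ is a fixed multiple of the conormal flux in \eqref{eq:lin}, plus a $C^\alpha$ multiple of $\mathbf g$.

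\step{Step 2 (Frozen coefficients).}
Fix a point of one interface, and take a chart of $S$ around its direction $\theta_0$. Freeze the coefficients of \eqref{eq:lin} at this point and drop the lower-order terms. The result is the linearization of a flat interface moving under a piecewise linear pressure, written in piecewise affine coordinates.

In this proof $\xi\in\R^{n-1}$ denotes the tangential frequency. For a normal displacement $g$ of the flat inner interface, the Eulerian variation of the pressure is harmonic on both sides. Let $\pi^-$ and $\pi^+$ be its inner and outer traces, and let $u^\pm$ be the tangential velocities. Continuity of the pressure and the kinematic condition give
\[
\pi^--\pi^+=V_\gamma\Big(\frac1\mu-\frac1\nu\Big)g,\qquad\pa_tg=-\mu|\xi|\pi^--iu^-\!\cdot\xi\,g=\nu|\xi|\pi^+-iu^+\!\cdot\xi\,g .
\]
Eliminating $\pi^\pm$ gives the symbol $-\frac{\nu-\mu}{\nu+\mu}V_\gamma|\xi|$, plus a drift. At the outer interface the symbol is $-V_{\tilde\gamma}|\xi|$. Passing to radial displacements only changes the drift, and so does adding $Z$. In the chart, the frozen operator $\mathfrak A$ therefore has the symbol $-|\xi|_0+i\mathbf b\cdot\xi$, for some Euclidean norm $|\cdot|_0$ and real vector $\mathbf b$. It generates a Poisson semigroup with drift. Uniformly in $\theta_0$ and $\re\zeta\ge1$,
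\begin{equation}\label{eq:res}
|\zeta|\|g\|_{C^\sigma}+\|g\|_{C^{1,\sigma}}\le C_1\|(\zeta-\mathfrak A)g\|_{C^\sigma}.
\end{equation}

\step{Step 3 (Localization).}
Let $\varepsilon>0$. If $\phi$ is a smooth cut-off supported close enough to $\theta_0$, then for the component $i$ that belongs to the chosen interface,
\begin{equation}\label{eq:loc}
\big\|\phi\,((\CF'+Z)\mathbf g)_i-\mathfrak A(\phi g_i)\big\|_{C^\sigma}\le\varepsilon\|\phi\mathbf g\|_{C^{1,\sigma}}+C_\phi\|\mathbf g\|_{C^{1,\sigma/2}} .
\end{equation}
To see this, multiply $\dot P$ and $\dot\rho$ by $\phi$ and by a cut-off in $z$ with small support. The products solve the frozen problem with a compactly supported source, which is a bounded function plus the divergence of a piecewise $C^\sigma$ field. Its top-order part carries the oscillation of the coefficients on the support, which is as small as we wish. The rest involves only the piecewise $C^1$ norms of $\dot P$ and $\dot\rho$. The Schauder estimate for the flat problem first bounds the localized $\dot P$ by $C\|\phi\mathbf g\|_{C^{1,\sigma}}+C_\phi\|\mathbf g\|_{C^{1,\sigma/2}}$. A second application, to its difference from the frozen solution, gives \eqref{eq:loc}.

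Take $\varepsilon$ small compared with $1/C_1$, and sum \eqref{eq:res} and \eqref{eq:loc} over a finite partition of unity. For large $\re\zeta$, interpolation absorbs the lower-order term. So $\CF'+Z$ satisfies an estimate of the form \eqref{eq:res} on $S$.

The same argument applies, uniformly, to convex combinations of $\CF'+Z$ with minus the Dirichlet-to-Neumann map of the unit ball. Their frozen semigroups are products of two Poisson semigroups and a translation. For the Dirichlet-to-Neumann map, surjectivity follows from the density of spherical harmonics. The method of continuity completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
We use two abstract results. Let $\mathcal A\in\mathcal L(\mathbb E_1,\mathbb E_0)$. It has \emph{continuous maximal regularity} if $u\mapsto(u'-\mathcal Au,u(0))$ is an isomorphism from $C([0,T];\mathbb E_1)\cap C^1([0,T];\mathbb E_0)$ onto $C([0,T];\mathbb E_0)\times\mathbb E_1$.

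First, by \cite{DG}, the generator of an analytic semigroup has this property in each continuous interpolation space between its domain and the ambient space. The property extends to families $\mathcal A(t)$ that are continuous in $t$.

Second, let a vector field be $C^j$ from an open subset of $\mathbb E_1$ to $\mathbb E_0$, jointly with finitely many parameters. Suppose that all its linearizations have continuous maximal regularity. By \cite[\S2]{Ang}, it has unique maximal solutions in the above class. Their lifespan is lower semicontinuous, and they are $C^j$ functions of the data and the parameters.

The space $\fh^\alpha$ is a continuous interpolation space between $\fh^{\alpha/2}$ and $\fh^{1,\alpha/2}$. So Lemma \ref{lem:gen}, with $\sigma=\alpha/2$ and $\sigma=\alpha$, shows that these results apply to $\CF+Z$ on $\CO$. The set $\CO$ is open because $\CF$ is continuous, and it contains the radial states because $c>0$. This proves everything except the smoothing.

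Write $\mathbf f=(f,F)$. By equivariance and uniqueness, $\mathbf f(t)\circ\exp(tZ)$ is the solution of $\pa_t\mathbf u=\CF(\mathbf u)+Z\mathbf u$ with the same data. It is therefore a $C^j$ function of $Z$. Differentiating at $Z=0$ shows that $\mathbf f(t)\in C^{j+1,\alpha}$, continuously in $t>0$ and in the data. Composing with $\CF$ gives the same for $\pa_t\mathbf f$ in $C^{j,\alpha}$. We may now restart at a positive time with any exponent $\alpha'<1$. By uniqueness we obtain the same solution. Its lifespan is unchanged, because it is continuous with values in $C^2$. \qed

\begin{lem}\label{lem:finite}
Fix $T>0$. If $M$ is small, the solution in Theorem \ref{thm:global} exists on $[0,T]$, and
\[
\sup_{t\le T}\|(h,H)\|_{C^{1,\alpha}}+\|(h,H)(T)\|_{C^{N+1,3/4}}\le C_TM .
\]
Moreover $\tilde E(T)\to0$ as $M\to0$.
\end{lem}

\begin{proof}
The first term is bounded by the $C^1$ dependence on the data. The function $\mathbf u=tZ_i\mathbf f$ solves $\pa_t\mathbf u=\CF'(\mathbf f)\mathbf u+Z_i(h,H)$ with $\mathbf u(0)=0$. Here $\CF'(\mathbf f)$ is uniformly close to $\CF'(r,R)$. Maximal regularity gives $\|(h,H)(T/2)\|_{C^2}\le C_TM$. We restart at time $T/2$ with the exponent $\frac34$ and repeat the argument. This settles Case I.

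In Case II the solution is a $C^{N+1}$ function of $Z$ and the data. Its $Z$-derivatives of orders $1,\dots,N$ are therefore $C^1$ in the data, and they vanish for radial data. This gives the bound. The last claim follows from the continuity statements in the preceding proof.
\end{proof}

\section{Global Existence and Asymptotics}\label{sec:global}

\subsection{The a priori estimate}

\begin{prop}\label{prop:ap}
There is $A_*(\mu,\nu,G)>0$ such that, under the hypotheses of Theorem \ref{thm:global} on $G,r_0,R_0$, there are $T_0,\CE_0,C_2>0$ with the following property. If $T\ge T_0$ and a solution on $[0,T']$, $T'\geq T$, satisfies $\CE:=\sup_{[T,T']}\tilde E\le\CE_0$, then $\CE\le C_2E(T)$.
\end{prop}

\begin{proof}
Put $\epsilon=\CE+r(T)^{-\delta}$. Propositions \ref{prop:bulk} and \ref{prop:layer} apply on $[T,T']$. Let $x_0\in(0,1)$ be a constant to be chosen. We write $\CI$ for any quantity of the form
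\[
C'\big(E(T)+\epsilon\CE\big)+Cx_0\CE,
\]
where $C'$ may depend on $x_0$ and $C$ does not. It suffices to show that $\CE\le\CI$. Indeed, we then choose first $x_0$, and then $\CE_0$ and $T_0$, so that the terms containing $\CE$ are absorbed.

\step{Step 1 (Sup norms).}
By \eqref{eq:Q2} and \eqref{eq:blocks}, $\|\ell(L)(h+\eta)\|_\infty\lesssim\CE r^{-1-\delta}$. So \eqref{eq:ht}, Lemma \ref{lem:rad} and Proposition \ref{prop:layer}(iii) give
\begin{equation}\label{eq:drift}
\|\pa_th+\beta G(0)\,dm\|_\infty\lesssim\CE r^{-1-\delta}.
\end{equation}
Thus $\|\pa_th\|_\infty\lesssim\CE/r$ and $\|h(t)\|_\infty\le\|h(T)\|_\infty+C\CE\log(r(t)/r(T))$. Also $\|e\|_\infty\lesssim\CE d$. Along the flow of $b$, the quantity $\log(1+m)$ changes at the rate $-\di b=O(\CE r^{-1-\delta})$. Hence the three sup norms in $\tilde E$ are at most $\CI$. They control the means as well.

It remains to prove that for every block $k$,
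\begin{equation}\label{eq:goal}
\|\Pi_k(h,H)\|_\infty+\xi^{-1}\|\Pi_k\pa_th\|_\infty+\Big(d+\frac1{r\xi^2}\Big)\|\Pi_km\|_\infty\le\CI\,\CH_k .
\end{equation}
This suffices, because $\xi\CH_k=k^{1-s}r^a$ and $r\xi^2\CH_k=k^{2-s}r^a$. For fixed $k$, the number $x=dk/r$ decreases in time, while $\CH_k$ increases. So $[T,T']$ splits into an initial interval where $x\ge x_0$ and a final interval where $x\le x_0$. Either may be empty.

\step{Step 2 (Short waves, $x\ge x_0$).}
Here $\xi^{-1}\le d/x_0\le C'\epsilon$. By \eqref{eq:Q2}, equation \eqref{eq:ht} becomes $\pa_th=-cr^{-1}L(h+\eta)$, up to a block error of size $C'\epsilon\CE\xi\CH_k$. Combining this with Proposition \ref{prop:layer}(iv), we get
\begin{equation}\label{eq:high}
\big\|\Pi_k\big(\pa_t+cr^{-1}L\,\mathcal M(\sx)\big)(h,H)\big\|_\infty\le C'\epsilon\CE\xi\CH_k,
\end{equation}
where
\[
\mathcal M(x)(h,H)=(g,\ g\sech x+H\tanh x),\qquad g=\frac{(1-\beta)h+\beta H\sech x}{1+\beta\tanh x}.
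\]
Give $\mathbb C^2$ the scalar product with weights $1-\beta$ and $\beta$. For real $x$,
\[
\langle\mathcal M(x)(h,H),(h,H)\rangle=(1+\beta\tanh x)|g|^2+\beta\tanh x\,|H|^2 .
\]
This form is uniformly positive definite for $x\ge x_0/4$. Both $\mathcal M(x)$ and $x\mathcal M'(x)$ are bounded for $|\arg x|<\pi/8$. Hence, in a narrower sector that depends on $x_0$, the real part of $x\mathcal M(x)$ is at least $|x|/C'$ when $|x|\ge x_0/4$.

By \eqref{eq:mult}, the propagator from time $t'$ to time $t$ therefore has norm at most $C'\exp(-\frac1{C'}\int_{t'}^t\xi)$ on the block $k$. Duhamel's formula gives $\|\Pi_k(h,H)\|_\infty\le C'(E(T)+\epsilon\CE)\CH_k$. The rest of \eqref{eq:goal} follows from \eqref{eq:high}, Proposition \ref{prop:layer}(i), and $rd\xi^2=rx^2/d\ge1$.

\step{Step 3 (Long waves, $x\le x_0$: the equations).}
Let $w=h+\beta dm$. Then $H=w+(1-\beta)dm+(e-dm)$. By Proposition \ref{prop:layer}(i),(ii),
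\begin{equation}\label{eq:m}
\pa_tm+\di(mb)-\frac{(1-\beta)cd}{r^2}\Delta_Sm=\frac c{r^2}\Delta_Sw+\CG_1,\qquad\|\Pi_k\CG_1\|_\infty\lesssim(x_0+\epsilon)\CE\xi^2\CH_k .
\end{equation}
By \eqref{eq:ht},
\begin{equation}\label{eq:w}
\pa_tw+c\,\ell(L)w=-\beta v'(r)\,dm+\CG_2,
\end{equation}
where $\CG_2=\CN-(c\,\ell(L)+v'(r))(\eta-\beta dm)+\beta\pa_t(dm)$. We use the elementary relations
\[
(1+\xi)\min\{1,\xi^2\}\le4\lambda,\qquad d\xi^2=(d+x)\lambda,\qquad x\lesssim r^{-1/2}(\lambda+r^{-1}).
\]
The last one holds because $d\lesssim1/r$. By Proposition \ref{prop:layer}(i),(ii), Lemma \ref{lem:prod} and $|\dot d|\lesssim d/r$,
\begin{equation}\label{eq:dm}
\|\Pi_k\pa_t(dm)\|_\infty\lesssim\CE\big(d\xi^2+\epsilon(1+\xi)\min\{1,\xi^2\}\big)\CH_k\lesssim(x_0+\epsilon)\CE\lambda\CH_k .
\end{equation}
With Propositions \ref{prop:bulk} and \ref{prop:layer}(iii), this gives
\begin{equation}\label{eq:G2}
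\|\Pi_k\CG_2\|_\infty\lesssim(x_0+\epsilon)\CE(\lambda+r^{-1})\CH_k .
\end{equation}

\step{Step 4 (Long waves: the coupling).}
Let $t_k$ be the left end of the interval where $x\le x_0$, and put $\CW=\sup_{[t_k,T']}\|\Pi_kw\|_\infty/\CH_k$. At time $t_k$ the bounds on $h,H,m$ in \eqref{eq:goal} hold. If $t_k>T$, this is Step 2. If $t_k=T$, it follows from the definition of $E(T)$ and Proposition \ref{prop:layer}(i).

Apply Lemma \ref{lem:tr} to \eqref{eq:m}. The commutator terms there are $\lesssim\CE^2\xi^2\CH_k$. Both $\CH_k/d$ and $r\xi^2\CH_k=k^{2-s}r^a$ increase in time. Using the exponential for the first bound below, and discarding it for the second, we get
\[
\int_{t_k}^t\exp\Big(-c_0\int_{t'}^t\xi^2d\Big)\,\xi^2\CH_k\,dt'\le C_0\min\Big\{\frac1d,\frac{r\xi^2}a\Big\}\CH_k .
\]
Here the right side is evaluated at time $t$. Therefore
\begin{equation}\label{eq:mb}
d\,\|\Pi_km\|_\infty\le(C_0\CW+\CI)\min\{1,rd\,\xi^2/a\}\CH_k .
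\end{equation}

Put $\Lambda=\sup_{t\ge T}rd/a$. If $n\ge3$, then $\Lambda\to0$ as $T\to\infty$. If $n=2$, then $2\pi rd\le A\le jA_*$ and $a\ge j/48$, so $\Lambda\le8A_*$. We may thus assume $\Lambda\le1$, and then $\min\{1,\Lambda\xi^2\}\le2\sqrt\Lambda\,\lambda$.

By \eqref{eq:Q2} and \eqref{eq:mult}, the propagator of \eqref{eq:w} has norm at most $C_0\exp(-c_0\int_{t'}^t\lambda)$ on the block $k$. Also $0\le v'(r)\le G(0)$ and $\int_{t_k}^tr^{-1}\CH_k\,dt'\lesssim\CH_k$. So Duhamel's formula, \eqref{eq:G2} and \eqref{eq:mb} give
\[
\CW\le C_0\sqrt\Lambda\,\CW+\CI .
\]
Here $C_0\ge1$ depends only on $n,\mu,\nu,G$. We set $A_*=1/(32C_0^2)$ for $n=2$, and take $T_0$ large for $n\ge3$. In both cases $C_0\sqrt\Lambda\le\frac12$, so $\CW\le\CI$.

The bounds on $m,h,H$ in \eqref{eq:goal} now follow from \eqref{eq:mb} and Proposition \ref{prop:layer}(i). The bound on $\pa_th=\pa_tw-\beta\pa_t(dm)$ follows from \eqref{eq:w}--\eqref{eq:mb}, since $\lambda+r^{-1}\le2\xi$.
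\end{proof}

\subsection{Proof of global existence}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $T=T_0$. By Lemma \ref{lem:finite}, if $M_*$ is small, then the solution exists on $[0,T]$, with $E(T)\le CM$, $\tilde E(T)<\CE_0$ and $C_2E(T)<\CE_0$. By Theorem \ref{thm:local}, $\tilde E$ is continuous. Proposition \ref{prop:ap} and a continuity argument give $\tilde E\le CM$ on $[T,T_*)$.

In particular $f\ge r/2$, $F-f\ge d/2$ and $\pa_tf\ge c/2$, and $(f,F)$ is bounded in $C^2$ on bounded time intervals. If $T_*$ were finite, the solution would stay in a compact subset of $\CO$. So $T_*=\infty$.

For $t\ge T$, interpolation gives $r^{-1}\|(h,H)\|_{C^2}\lesssim Mr^{\delta-1}K^2\le Mr^{-\delta}$. Proposition \ref{prop:layer}(i) gives $\|e/d\|_\infty\lesssim M$. Together with Lemma \ref{lem:finite}, this proves \eqref{eq:main}.
\end{proof}

\subsection{Behavior at infinity}
\begin{proof}[Proof of Theorem \ref{thm:asy}]
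By Lemma \ref{lem:rad}, $r=c_\infty t+O(\log t)$. Proposition \ref{prop:layer}(ii) with $\sigma=\delta$ gives $\|b\|_\infty\lesssim Mr^{2\delta-2}K$. Let $t\le t'\le2t$, with $t$ large. The equation for $m$ and the bound on $\|m\|_{s-2}$ give
\[
\|\Pi_k(m(t')-m(t))\|_\infty\lesssim Mr^{2\delta-1}K^2\min\{k/K,(K/k)^{s-2}\}.
\]
The mean of $m$ is constant. Summing over $k$, we get $\|m(t')-m(t)\|_\infty\lesssim Mt^{-\delta}$. So $m=m_\infty+O(Mt^{-\delta})$ for some $m_\infty\in C(S)$. By Proposition \ref{prop:layer}(i), the same holds for $e/d$.

If $n\ge3$, then \eqref{eq:drift} gives $\pa_th=O(Mt^{-1-\delta})$. If $n=2$, then $d=A/(2\pi r)+O(r^{-3})$, and \eqref{eq:drift} gives
\[
\pa_th=-\frac{\beta G(0)A}{2\pi c_\infty t}\,m_\infty+O(Mt^{-1-\delta}).
\]
Integration in time completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drift}]
Here $\theta$ denotes the polar angle. Fix $T\ge T_0$. By equivariance, the linearization of \eqref{eq:F} at the radial solution preserves the two-dimensional space $\R^2\cos2\theta$. On this space it is a linear ODE. So there is $\mathbf g\in\R^2\cos2\theta$ whose linear evolution equals $(0,d(T))\cos2\theta$ at time $T$.

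Take the data $(r_0,R_0)+\varepsilon\mathbf g$. Then $(h,H)(T)=\varepsilon(0,d)\cos2\theta+o(\varepsilon)$ in $C^{1,\alpha}$ as $\varepsilon\to0$. By Lemma \ref{lem:finite} and interpolation, the same holds in $\|\cdot\|_s$. Hence
\[
m(T)=\frac{2R}{R+r}\,\varepsilon\cos2\theta+o(\varepsilon),
\]
and $E(T)\le C\varepsilon$ for small $\varepsilon$, with $C$ independent of $T$. Propositions \ref{prop:ap} and \ref{prop:layer}(ii) give
\[
\Big|\int(m_\infty-m(T))\cos2\theta\,d\theta\Big|\lesssim\int_T^\infty\|b\|_\infty\,dt\lesssim\varepsilon\,r(T)^{-\delta}.
\]
Choose $T$ large and then $\varepsilon$ small. Then $\int m_\infty\cos2\theta\,d\theta\ne0$. By Theorem \ref{thm:asy}, $|\int f\cos2\theta\,d\theta|$ grows like a positive multiple of $\log t$.

Suppose that $\gamma(t)$ is within distance $\varrho\le\log t$ of a circle with center $x_c$ and radius $r'$. Since $h=O(\log t)$, we have $x_c=O(\log t)$. Hence $f=r'+x_c\cdot(\cos\theta,\sin\theta)+O(\varrho)+o(1)$. Testing with $\cos2\theta$ gives $\varrho\ge c'\log t$.
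\end{proof}

\appendix
\section{Auxiliary Estimates on the Sphere}\label{app}

\subsection{Multipliers}
Let $\mathfrak m$ be a scalar or matrix function that is holomorphic and bounded by $1$ on $\{k/4<|\zeta|<4k,\ |\arg\zeta|<\vartheta\}$. By Cauchy's estimates, $\mathfrak m(k\,\cdot)\varphi$ ranges over a bounded subset of $C_c^\infty(0,\infty)$. Let $Z^l$ be a product of $l$ rotation fields. By the localization estimate for spectral multipliers \cite[\S4]{GM}, the kernel of $Z^l\mathfrak m(L)\Pi_k$ is bounded by
\begin{equation}\label{eq:ker}
Ck^{l+n-1}\big(1+k\dist(\theta,\theta')\big)^{-n-1},\qquad C=C(n,l,\vartheta).
\end{equation}
Applying this with a slightly wider cut-off than $\varphi$, we get
\begin{equation}\label{eq:mult}
\|Z^l\mathfrak m(L)\Pi_kg\|_\infty\le Ck^l\|\Pi_kg\|_\infty .
\end{equation}

The partial sums $\Pi_0+\sum_{k'\le k}\Pi_{k'}$ are uniformly bounded on $L^\infty$, and $\|\cdot\|_\sigma$ is the H\"older--Zygmund norm; see \cite{GM2}. In particular the product estimate $\|gu\|_\sigma\lesssim\|g\|_\infty\|u\|_\sigma+\|g\|_\sigma\|u\|_\infty$ and the usual composition estimates hold.

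\subsection{Products and transport}
We write $k'\sim k$ if $k'/k$ lies between two positive constants that depend only on $n$.

\begin{lem}\label{lem:prod}
For $\sigma>0$,
\[
\|\Pi_k(gu)\|_\infty\lesssim k^{-\sigma}\|g\|_\infty\|u\|_\sigma+\|u\|_\infty\max_{k'\sim k}\|\Pi_{k'}g\|_\infty .
\]
\end{lem}

\begin{proof}
Write $u=u'+u''$, where $u'$ consists of the mean and the blocks below $k/C_n$, with $C_n$ large. Then $\|u''\|_\infty\lesssim k^{-\sigma}\|u\|_\sigma$. Multiplication by a polynomial of degree $l$ changes the degree of a spherical harmonic by at most $l$. So only the blocks $k'\sim k$ of $g$ contribute to $\Pi_k(gu')$.
\end{proof}

\begin{lem}\label{lem:tr}
Let $\pa_tm+\di(mb)-\varkappa(t)\Delta_Sm=\CG$ on $[t_0,t]$, with $\varkappa\ge0$. Put $\mathcal D(t')=\exp(-c_0k^2\int_{t'}^t\varkappa)$. Then
\begin{align*}
\|\Pi_km(t)\|_\infty\le{}&C_0\mathcal D(t_0)\|\Pi_km(t_0)\|_\infty+C_0\int_{t_0}^t\mathcal D\,\|\Pi_k\CG\|_\infty\,dt'\\
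&+Ck^{2-s}\int_{t_0}^t\mathcal D\,\big(\|b\|_{s-1}\|m\|_\infty+\|b\|_{C^1}\|m\|_{s-2}\big)\,dt',
\end{align*}
where $c_0$ and $C_0$ depend only on $n$.
\end{lem}

\begin{proof}
Let $T_{t'}=\Pi_k\exp\big((\int_{t'}^t\varkappa)\Delta_S\big)$, and let $\theta(t')$ be a trajectory of $b$. Then
\[
\frac{d}{dt'}\,(T_{t'}m)(\theta(t'))=\Big(T_{t'}\CG+\sum_i[b_i,Z_iT_{t'}]m\Big)(\theta(t')).
\]
The operator $T_{t'}$ satisfies \eqref{eq:ker} and \eqref{eq:mult} with the extra factor $\mathcal D(t')$. Split $b=b'+b''$ as in Lemma \ref{lem:prod}. The part $b''$ contributes at most $C\mathcal Dk\cdot k^{1-s}\|b\|_{s-1}\|m\|_\infty$ to the commutator. For $b'$, only the blocks $k'\sim k$ of $m$ matter. By \eqref{eq:ker} and the Lipschitz bound on $b'$, their contribution is at most $C\mathcal D\|b\|_{C^1}k^{2-s}\|m\|_{s-2}$. We integrate in $t'$ and take the supremum over all trajectories.
\end{proof}

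\end{document}
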